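\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}\ }
\allowdisplaybreaks
\begin{document}
\title{Sharp Second-Order Bounds for Heterogeneous Composition in Gaussian Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a composition of different private mechanisms approaches Gaussian differential privacy (GDP). Dong, Roth, and Su proved a central limit theorem for $n$-fold composition with an error of order $n^{-1/2}$. They improved the error to order $n^{-1}$ for identical pure-DP mechanisms, and asked whether the improvement extends to different trade-off functions. We show that it does, for arbitrary symmetric trade-off functions under a fourth-moment condition, with explicit constants and no smoothness or lattice assumption. For pure differential privacy we then remove the additive error altogether: every composition of $\eps_i$-DP mechanisms is $\mu$-GDP with $\mu^2=\sum_i\eps_i^2+\max_i\eps_i^2$. The coefficient of the last term cannot be lowered below $\pi/2-1$. A logarithmically larger correction covers adaptively chosen privacy parameters. The proofs build on a midpoint representation recently used by Zhang, Zhou, and Li in covert communication, which replaces tail probabilities of the privacy loss by the expectation of a continuous function.
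\end{abstract}

\begin{IEEEkeywords}
Differential privacy, composition, central limit theorem, trade-off function, Bhattacharyya coefficient.
\end{IEEEkeywords}

\section{Introduction}
Composition theorems describe how differential privacy (DP) \cite{DMNS} degrades when several mechanisms are run on the same data. After the advanced composition theorem \cite{DRV}, the optimal guarantee was found for identical parameters \cite{KOV} and for different ones, where computing it is \#P-complete \cite{MV}. Tractable alternatives include concentrated DP \cite{DR,BS} and numerical accountants \cite{GLW,ZDW}. When there are many mechanisms and each leaks little, the privacy loss is close to Gaussian \cite{SMM}. Dong, Roth, and Su \cite{DRS} expressed this through hypothesis testing: the trade-off function of the composition converges to that of two shifted Gaussians. Non-Gaussian limits are studied in \cite{PMK}.

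The speed of this convergence has been known only in a special case. For $n$ mechanisms with symmetric trade-off functions, \cite[Theorem 3.4]{DRS} bounds the error by a sum of third absolute moments, which has order $n^{-1/2}$. For $n$ identical pure-DP mechanisms, where the privacy loss is binomial, \cite[Theorem 3.7]{DRS} obtains order $n^{-1}$. The concluding section of that paper asks whether the faster rate extends to compositions of different trade-off functions. We know of no answer to this question. Later error bounds, such as those in \cite{saddle,vDE}, again use the Berry--Esseen theorem. Edgeworth corrections \cite{ZDLS,WGZSS} approximate the distribution function of the privacy loss, which can have jumps of order $n^{-1/2}$.

There is also an obstacle to using the limit theorem as a guarantee. Privacy statements involve very small failure probabilities, which an additive error can overwhelm; see \cite{Steinke}. One would like the composition to satisfy GDP exactly. This can be arranged by converting each $\eps_i$-DP mechanism to GDP separately \cite{LSJK}. For small $\eps_i$, however, that route gives $\mu^2\approx\frac\pi2\sum_i\eps_i^2$, whereas the limit theorem suggests $\sum_i\eps_i^2$.

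This paper resolves both issues. Theorem 1 establishes the rate $n^{-1}$ for heterogeneous compositions. Theorem 2 shows that charging the largest $\eps_i$ twice turns the Gaussian limit into a guarantee with no additive error. Theorem 3 allows the $\eps_i$ to be chosen adaptively. The rate $n^{-1/2}$ arises from approximating the two errors of a likelihood-ratio test separately. Each of them jumps as the threshold crosses an atom, but the jumps cancel in the weighted sum that determines the trade-off function.

We take the means of preserving this cancellation from Zhang, Zhou, and Li \cite{ZZL}. They write one minus the variational distance as a Bhattacharyya coefficient times the mean of $e^{-|L|/2}$ under a midpoint distribution, where $L$ is the log-likelihood ratio, and they estimate this mean through characteristic functions. Their result concerns identically distributed pulse-position blocks. We translate the kernel to recover the whole trade-off function, and observe that symmetry of the trade-off function makes the midpoint distribution symmetric, so no third-order term appears. Three further tools replace their Gaussian smoothing. An averaging device of Haagerup \cite{Haagerup} handles unequal summands. An extremal function of Beurling--Selberg type \cite{GV,Vaaler} gives a sharp one-sided estimate near the center. An induction in the style of Bobkov, G\"otze, and Houdr\'e \cite{BGH} carries that estimate to the tails.

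Section II gives the model and the results. Section III proves the central limit theorem, Section IV proves the exact guarantees, and Section V concludes. The supporting estimates are proved in the appendices.

\section{Model and Main Results}
\subsection{Notation}
Logarithms are natural, and $*$ denotes convolution. The variable $Z$ is standard normal with distribution function $\Phi$, and $R_1,R_2,\ldots$ are independent uniform signs.

\subsection{Privacy Model}
The \emph{trade-off function} of two distributions $P,Q$ is
\begin{align*}
T(P,Q)(\alpha)\triangleq\inf\{1-\E_Q\phi:\ 0\le\phi\le1,\ \E_P\phi\le\alpha\},\qquad\alpha\ge0.
\end{align*}
It is convex, continuous, and nonincreasing, and it vanishes for $\alpha\ge1$. It is \emph{symmetric} if $T(P,Q)=T(Q,P)$.

\head{Definition 1 (\cite{DRS}).} A mechanism $M$ is \emph{$f$-DP} if $T(M(D),M(D'))\ge f$ for all neighboring datasets $D,D'$. It is \emph{$\mu$-GDP} if it is $G_\mu$-DP, where $G_\mu\triangleq T(N(0,1),N(\mu,1))$.

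\medskip
Define $T(P,Q)\otimes T(\tilde P,\tilde Q)\triangleq T(P\times\tilde P,Q\times\tilde Q)$. We use the composition theorem \cite[Theorem 3.2]{DRS}: if the $i$th mechanism is $f_i$-DP for every value of the earlier outputs, then the joint mechanism is $f_1\otimes\cdots\otimes f_n$-DP. Since the neighboring relation is symmetric, every guarantee can be strengthened to a symmetric one \cite{DRS}. As in that paper, we use the moments
\begin{align*}
\kappa_j(f)\triangleq\int_0^1\bigl|\log|f'(\alpha)|\bigr|^j\,d\alpha .
\end{align*}
If $f=T(P,Q)$, then $|f'|$ is distributed as $dQ/dP$ is under $P$. Thus $\kappa_j(f)$ is the $j$th absolute moment of the privacy loss.

\subsection{Randomized Response}
A mechanism is $a$-DP if and only if it is $r_a$-DP, where $r_a$ is the trade-off function of the two Bernoulli distributions with parameters $1/(1+e^a)$ and $e^a/(1+e^a)$ \cite{DRS}. Note that $\kappa_j(r_a)=a^j$. Given $\eps_1,\ldots,\eps_n>0$, we write
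\begin{align}
\eps\triangleq\max_i\eps_i,\qquad B\triangleq\sum_i\eps_i^2,\qquad K\triangleq\sum_i\eps_i^4,\qquad N\triangleq B/\eps^2. \label{eq:param}
\end{align}
Let $\mu_*$ be the smallest $\mu$ with $r_{\eps_1}\otimes\cdots\otimes r_{\eps_n}\ge G_\mu$. This is the best GDP parameter that holds for every composition with these privacy levels.

\subsection{Main Results and Discussion}
\head{Theorem 1 (Central limit theorem with a fourth-moment error).} Let $f_1,\ldots,f_n$ be symmetric trade-off functions with $\kappa_4(f_i)<\infty$, and let $f=f_1\otimes\cdots\otimes f_n$. Put
\begin{align*}
\mu^2=\sum_i\kappa_2(f_i),\qquad\gamma=\frac2{\mu^3}\sum_i\kappa_4(f_i),
\end{align*}
and assume $\mu>0$. Then
\begin{align}
G_\mu(\alpha+\gamma)-\gamma\le f(\alpha)\le G_\mu(\alpha-\gamma)+\gamma, \label{eq:clt}
\end{align}
where the first inequality holds for $\alpha\ge0$ and the second for $\alpha\ge\gamma$. If $f_i=r_{\eps_i}$ for all $i$, then $\mu^2=B$ and one may take $\gamma=K/(2\mu^3)\le\eps^2/(2\mu)$.

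\head{Remark 1.} \emph{If each privacy loss has fourth moment $O(n^{-2})$ and $\mu$ stays away from zero, then $\gamma=O(n^{-1})$. This answers the question of \cite{DRS}. For $\eps_i=\mu/\sqrt n$ we recover their Theorem 3.7 with the explicit value $\gamma=\mu/(2n)$. The error is optimal up to a constant: for every odd $n$ and all small equal $\eps_i$, \eqref{eq:clt} requires $\gamma\ge K/(24\mu^3)$ (Section \ref{sec:lower}).}

\head{Theorem 2 (Gaussian guarantee without additive error).} For all $n\ge1$ and all $\eps_1,\ldots,\eps_n>0$, every composition of $\eps_i$-DP mechanisms is $\mu$-GDP with
\begin{align}
\mu^2=\sum_i\eps_i^2+\max_i\eps_i^2. \label{eq:main}
\end{align}
More precisely, $B-6e^{B/8}\eps^2\le\mu_*^2\le B+\eps^2$. For every odd $n$ and all sufficiently small equal $\eps_i$, one has $\mu_*^2>B+\eps^2/2$.

\head{Remark 2.} \emph{Thus $n$ mechanisms that are $\eps$-DP are jointly $\eps\sqrt{n+1}$-GDP. For $n=50$ and $\eps=0.2$ this gives $\mu=1.428$, against $1.771$ from converting each mechanism separately and $1.414$ in the Gaussian limit. The case $n=1$, $\eps\to0$ shows that the coefficient of $\max_i\eps_i^2$ in \eqref{eq:main} cannot be less than $\pi/2-1$.}

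\head{Remark 3.} \emph{For every $x\ge0$, Theorem 2 gives $(x,\delta_\mu(x))$-DP with
\begin{align*}
\delta_\mu(x)=\Phi\Bigl(-\frac x\mu+\frac\mu2\Bigr)-e^x\,\Phi\Bigl(-\frac x\mu-\frac\mu2\Bigr),
\end{align*}
however small this number is. If the mechanisms are only $(\eps_i,\delta_i)$-DP, the composition is $\bigl(x,\,1-(1-\delta_\mu(x))\prod_i(1-\delta_i)\bigr)$-DP; see the end of Section \ref{sec:complete}.}

\head{Theorem 3 (Adaptively chosen parameters).} Fix $B,\eps>0$. An analyst runs an arbitrary fixed number of rounds. In round $i$ it chooses, based on the earlier outputs, a level $\eps_i\in[0,\eps]$ and an $\eps_i$-DP mechanism. Suppose that $\sum_i\eps_i^2\le B$ on every run. Then the transcript is $\mu$-GDP with
\begin{align*}
\mu^2=B+\eps^2\Bigl(1+\frac16\log\Bigl(1+\frac{2B}{\eps^2}\Bigr)\Bigr).
\end{align*}

\head{Remark 4.} \emph{This is a privacy filter in the sense of \cite{RRUV}. The filter of \cite{WRRW} matches advanced composition but does not give GDP. The GDP filters of \cite{ST,KTH}, combined with the conversion of each step, give $\mu^2\to\pi B/2$ as $\eps\to0$. Theorem 3 gives $\mu^2\to B$.}

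\section{Sharp Approximation of the Trade-Off Function (Proof of Theorem 1)}
\subsection{Midpoint Representation of Trade-Off Functions}
Let $f=T(P,Q)$, where $P,Q$ have densities $p,q$ with respect to a measure $\lambda$. Let $L=\log(q/p)$ on $\{pq>0\}$. The \emph{midpoint measure} $m_f$ is the image of $\sqrt{pq}\,d\lambda$ under $L$. Its total mass is the Bhattacharyya coefficient. The \emph{overlap profile} is
\begin{align}
U_f(x)\triangleq\int\min\{e^{x/2}p,\,e^{-x/2}q\}\,d\lambda=\min_{\alpha\ge0}\{e^{x/2}\alpha+e^{-x/2}f(\alpha)\},\qquad x\in\mathbb R. \label{eq:U}
\end{align}
The two expressions agree because both are the minimum over tests $\phi$ of $e^{x/2}\E_P\phi+e^{-x/2}(1-\E_Q\phi)$. Put $h(x)\triangleq e^{-|x|/2}$. At $x=0$, the first identity below is the representation in \cite[Lemma 1]{ZZL}.

\head{Lemma 1.} Let $f$ and $\tilde f$ be trade-off functions.
\begin{enumerate}
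\item[(a)] $U_f=h*m_f$ and $m_{f\otimes\tilde f}=m_f*m_{\tilde f}$.
\item[(b)] $f\ge\tilde f$ if and only if $U_f\ge U_{\tilde f}$. If $U_f\ge U_{\tilde f}-2\gamma$ with $\gamma\ge0$, then $f(\alpha)\ge\tilde f(\alpha+\gamma)-\gamma$ for all $\alpha\ge0$.
\item[(c)] If $f$ is symmetric and $\kappa_2(f)<\infty$, then $m_f=\E[m_{r_{\mathcal E}}]$, where $\mathcal E$ has the law of $|L|$ under $P$.
\end{enumerate}
The proof is in Appendix \ref{app:lemma}. Part (c) is the decomposition of a symmetric binary-input channel into binary symmetric channels, familiar from coding theory \cite{RU}.

The measure $m_{r_a}$ puts mass $1/(2\cosh(a/2))$ at each of $\pm a$. Composing with $r_a$ therefore acts on profiles by the order-preserving operator
\begin{align*}
(A_aU)(x)\triangleq\frac{U(x+a)+U(x-a)}{2\cosh(a/2)}.
\end{align*}
The midpoint measure of $G_{\sqrt v}$ has density
\begin{align*}
g_v(x)\triangleq(2\pi v)^{-1/2}\exp\Bigl(-\frac{x^2}{2v}-\frac v8\Bigr).
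\end{align*}
We write $\Psi_v\triangleq h*g_v$ for its profile, with $\Psi_0=h$. We write $U$ for the profile of $r_{\eps_1}\otimes\cdots\otimes r_{\eps_n}$. With $S\triangleq\sum_i\eps_iR_i$ and $\rho\triangleq\prod_i1/\cosh(\eps_i/2)$,
\begin{align}
U(x)=\rho\,\E h(S-x),\qquad\Psi_B(x)=e^{-B/8}\,\E h(\sqrt BZ-x),\qquad e^{-B/8}\le\rho\le1. \label{eq:mid}
\end{align}

\subsection{Fourier Approximation for Randomized Response}
Fourier inversion gives
\begin{align}
h(x)=\frac1\pi\int_0^\infty\frac{\cos tx}{t^2+1/4}\,dt,\qquad
\Psi_v(x)=\frac1\pi\int_0^\infty\frac{e^{-v(t^2+1/4)/2}}{t^2+1/4}\cos tx\,dt. \label{eq:fourier}
\end{align}
Differentiating in $v$ and in $x$ yields, for $v>0$,
\begin{align}
\partial_v\Psi_v=-\tfrac12g_v,\qquad\Psi_v''-\tfrac14\Psi_v=-g_v. \label{eq:pde}
\end{align}
In particular, $\Psi_v$ decreases in $v$. The characteristic function of $S$ may return to modulus one at high frequencies. These peaks are narrow, and the weight $1/(t^2+1/4)$ makes their contributions summable. This leads to the following bound, proved in Appendix \ref{app:fourier}.

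\head{Proposition 1.} For all $\eps_1,\ldots,\eps_n>0$, we have $\sup_x|U(x)-\Psi_B(x)|\le K/B^{3/2}$.

\subsection{Completion of the Proof of Theorem 1}
For randomized response, apply Proposition 1 and use Lemma 1(b) in both directions.

In general, let $\mathcal E_1,\ldots,\mathcal E_n$ be independent variables given by Lemma 1(c). In this subsection, $B$, $K$, and $U$ are the random quantities obtained by setting $\eps_i=\mathcal E_i$ and discarding zeros. With $\kappa\triangleq\sum_i\kappa_4(f_i)$, we have
\begin{align*}
U_f=\E U,\qquad\E B=\mu^2,\qquad\E K=\kappa,\qquad\operatorname{Var}B\le\kappa.
\end{align*}

We first compare $U$ with $\Psi_B$. They coincide when $B=0$. For $r=B/\mu^2>0$ we have $\sqrt r\le\frac34r+\frac13\le2r^2+(1-r)^2$. Since $K\le B^2$, it follows that
\begin{align*}
\frac K{B^{3/2}}-\frac{2K}{\mu^3}\le\mu\max\{0,\sqrt r-2r^2\}\le\frac{(B-\mu^2)^2}{\mu^3}.
\end{align*}
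Proposition 1 then gives $\E|U(x)-\Psi_B(x)|\le3\kappa/\mu^3$.

We next compare $\E\Psi_B$ with $\Psi_{\mu^2}$. By \eqref{eq:fourier},
\begin{align*}
|\partial_v^2\Psi_v(x)|\le\frac{(1+v/4)e^{-v/8}}{4\sqrt{2\pi}\,v^{3/2}}\le\frac1{8v^{3/2}}.
\end{align*}
The last expression is the second derivative of $-\sqrt v/2$. Hence the remainder of the first-order Taylor expansion of $v\mapsto\Psi_v(x)$ about $\mu^2$, evaluated at $B$, has modulus at most
\begin{align*}
\frac{(\sqrt B-\mu)^2}{4\mu}\le\frac{(B-\mu^2)^2}{4\mu^3}.
\end{align*}
The linear term has mean zero, so $|\E\Psi_B(x)-\Psi_{\mu^2}(x)|\le\kappa/(4\mu^3)$.

Together, these bounds give $|U_f-\Psi_{\mu^2}|\le4\kappa/\mu^3=2\gamma$. Lemma 1(b) now yields \eqref{eq:clt}.

\section{Derivation of the Exact Gaussian Guarantees (Proofs of Theorems 2 and 3)}
By Lemma 1(b), the guarantee \eqref{eq:main} amounts to $U\ge\Psi_{B+\eps^2}$. A uniform error bound cannot prove this, because $\Psi_B(x)-\Psi_{B+\eps^2}(x)$ vanishes as $|x|\to\infty$. We therefore use a Fourier estimate for $x$ near the center, and an induction on $n$ for the remaining $x$.

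\subsection{Adding One Mechanism to a Gaussian}
\head{Proposition 2.} Let $a>0$.
\begin{enumerate}
\item[(a)] $A_ah\ge\Psi_{\pi a^2/2}$.
\item[(b)] If $W\ge a^2$, then $A_a\Psi_W\ge\Psi_{W+a^2+a^4/(6W)}$.
\item[(c)] Let $V\ge2a^2$. If $x^2\ge V$ or $V\ge4+\frac43a^2$, then $A_a\Psi_{V-a^2}(x)\ge\Psi_V(x)$.
\end{enumerate}
The proof is in Appendix \ref{app:step}. Part (a) is the known conversion of a single mechanism \cite{LSJK}. Part (b) holds for all $x$ at a small price in variance, and part (c) identifies a region where there is no price.

Iterating (b) gives a first bound. Order the parameters so that $\eps=\eps_1\ge\cdots\ge\eps_n$, and put
\begin{align*}
B_j=\sum_{i\le j}\eps_i^2,\qquad W_j=B_j+\eps^2\Bigl(\frac\pi2-1+\frac16\log\frac{B_j}{\eps^2}\Bigr).
\end{align*}
Then $W_1=\pi\eps^2/2$. For $j\ge2$ we have $W_{j-1}\ge B_{j-1}+\eps^2/2\ge(B_{j-1}+B_j)/2\ge\eps_j^2$. The elementary inequality
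\begin{align}
\frac{2(s-t)}{s+t}\le\log\frac st,\qquad s\ge t>0, \label{eq:log}
\end{align}
gives $\eps_j^4/W_{j-1}\le\eps^2\log(B_j/B_{j-1})$. Hence $W_{j-1}+\eps_j^2+\eps_j^4/(6W_{j-1})\le W_j$, and parts (a) and (b) yield $U\ge\Psi_{W_n}$. Since $\frac\pi2-1+\frac16\log13<0.999$, we conclude that
\begin{align}
U\ge\Psi_{B+\eps^2}\qquad\text{whenever }N\le13. \label{eq:small}
\end{align}

\subsection{A One-Sided Estimate near the Center}
For larger $N$ we need a one-sided version of Proposition 1 with a better constant. It is proved in Appendix \ref{app:center}.

\head{Proposition 3.} For all $\eps_1,\ldots,\eps_n>0$ and all $x$,
\begin{align*}
\E h(\sqrt BZ-x)-\E h(S-x)\le\frac\eps\pi\left[\sqrt{\frac{\pi N}2}\bigl(e^{1/(4N)}-1\bigr)+e^{-N}+\frac{2\eps^2}{3\pi^3}\right].
\end{align*}

\subsection{Completion of the Upper Bound in Theorem 2}\label{sec:complete}
Let $V=B+\eps^2$. We prove $U\ge\Psi_V$ by induction on $n$. By \eqref{eq:small}, which covers $n=1$, we may assume $N>13$. Remove the smallest parameter $a=\eps_n$. This does not change the maximum, so the induction hypothesis gives $U\ge A_a\Psi_{V-a^2}$. By Proposition 2(c), the claim follows at $x$ unless $x^2<V$ and $V<4+\frac43a^2$. In that remaining case,
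\begin{align}
x^2<V,\qquad\eps^2<\frac4{N-1/3}<0.316,\qquad\eps^2\sqrt N<1.139. \label{eq:central}
\end{align}

We compare the loss in Proposition 3 with the gain from increasing the variance. For $N\ge13$ we have $\sqrt{\pi/2}\,N(e^{1/(4N)}-1)<0.3164$ and $\sqrt Ne^{-N}<10^{-4}$. By \eqref{eq:central}, $2\eps^2\sqrt N/(3\pi^3)<0.0245$. These three bounds sum to $0.341<0.109\pi$. So \eqref{eq:mid} and Proposition 3 give
\begin{align}
U(x)\ge e^{-B/8}\,\E h(S-x)\ge\Psi_B(x)-0.109\,\frac\eps{\sqrt N}\,e^{-B/8}. \label{eq:loss}
\end{align}
On the other hand, $v\mapsto v^{-1/2}e^{-V/(2v)}$ increases on $(0,V]$. By \eqref{eq:pde} and \eqref{eq:central},
\begin{align}
\Psi_B(x)-\Psi_V(x)=\frac12\int_B^Vg_v(x)\,dv
\ge\frac{\eps^2e^{-B/8}}{2\sqrt{2\pi B}}\exp\Bigl(-\frac{\eps^2}8-\frac{N+1}{2N}\Bigr)
\ge0.111\,\frac\eps{\sqrt N}\,e^{-B/8}. \label{eq:gain}
\end{align}
The last step uses $\eps^2/8+(N+1)/(2N)<0.578$. Combining \eqref{eq:loss} and \eqref{eq:gain} gives $U(x)\ge\Psi_V(x)$. This closes the induction and proves $\mu_*^2\le B+\eps^2$.

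To obtain Remark 3, note that $\int(q-e^xp)_+\,d\lambda=1-e^{x/2}U_f(x)$. The extremal $(\eps_i,\delta_i)$-DP mechanism reveals its input with probability $\delta_i$ and otherwise applies randomized response \cite{KOV}. Its midpoint measure is $(1-\delta_i)m_{r_{\eps_i}}$, so the composed profile is $U\prod_i(1-\delta_i)$.

\subsection{Lower Bounds}\label{sec:lower}
Since $K\le\eps^2B$, Proposition 1 gives $\Psi_{\mu_*^2}(0)\le U(0)\le\Psi_B(0)+\eps^2/\sqrt B$. By \eqref{eq:fourier}, $v\mapsto\Psi_v(0)$ is convex, so $\Psi_{\mu_*^2}(0)\ge\Psi_B(0)+\frac12g_B(0)(B-\mu_*^2)$. Hence $B-\mu_*^2\le2\sqrt{2\pi}\,e^{B/8}\eps^2\le6e^{B/8}\eps^2$.

For the last assertion of Theorem 2, we use the classical bounds
\begin{align}
\sqrt{z+\tfrac14}<\frac{\Gamma(z+1)}{\Gamma(z+1/2)}\le\sqrt z\,e^{1/(8z)},\qquad z>0, \label{eq:gamma}
\end{align}
which are verified in Appendix \ref{app:lemma}. Fix an odd $n$ and let all $\eps_i$ equal $\eps\to0$. By \eqref{eq:mid}, for every fixed $c>0$,
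\begin{align*}
1-U(0)=\frac\eps2\,\E\Bigl|\sum_iR_i\Bigr|+O(\eps^2)=\frac\eps{\sqrt\pi}\,\frac{\Gamma(n/2+1)}{\Gamma(n/2+1/2)}+O(\eps^2),\qquad
1-\Psi_{c\eps^2}(0)=\eps\sqrt{\frac c{2\pi}}+O(\eps^2).
\end{align*}
By \eqref{eq:gamma}, $U(0)<\Psi_{(n+1/2)\eps^2}(0)$ for small $\eps$, so $\mu_*^2>B+\eps^2/2$. This completes the proof of Theorem 2.

For $n=1$, the same expansions give $\liminf_{\eps\to0}\mu_*^2/\eps^2\ge\pi/2$, as claimed in Remark 2. For Remark 1, the first inequality in \eqref{eq:clt} together with \eqref{eq:U} implies $2\gamma\ge\Psi_B(0)-U(0)$. For odd $n$ and small $\eps$, this difference is at least
\begin{align*}
\frac{\eps\,(\sqrt{n+1/2}-\sqrt n)}{\sqrt{2\pi}}\ge\frac\eps{12\sqrt n}=\frac K{12B^{3/2}}.
\end{align*}

\subsection{Proof of Theorem 3}
Let $F(b)=b+\eps^2\bigl(1+\frac16\log(1+2b/\eps^2)\bigr)$. We may condition on the analyst's own randomness. Fix two neighboring datasets. We show by induction on the number of rounds that, for every budget $b\ge0$, the transcript has profile at least $\Psi_{F(b)}$. With no rounds the profile is $h$, and the claim holds.

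Otherwise, let the first mechanism have level $a$, output densities $p,q$, log-likelihood ratio $L$, and trade-off function $f\ge r_a$. Put $W=F(b-a^2)$. Given the first output $y$, the remaining rounds have a profile $U^y\ge\Psi_W$. By \eqref{eq:U}, the profile of the whole transcript is
\begin{align*}
\int\sqrt{p(y)q(y)}\;U^y(x-L(y))\,d\lambda(y)\ge(m_f*\Psi_W)(x)=(U_f*g_W)(x)\ge(A_ah*g_W)(x)=A_a\Psi_W(x).
\end{align*}
We have $W\ge b-a^2+\eps^2\ge a^2$, and \eqref{eq:log} gives
\begin{align*}
\frac{a^4}W\le\frac{\eps^2a^2}{b-a^2/2+\eps^2/2}\le\eps^2\log\frac{2b+\eps^2}{2(b-a^2)+\eps^2}.
\end{align*}
Thus $W+a^2+a^4/(6W)\le F(b)$, and Proposition 2(b) completes the induction. Taking $b=B$ and applying Lemma 1(b) proves the theorem.

\section{Conclusion}
The $n^{-1}$ rate in the central limit theorem for privacy does not depend on the mechanisms being identical. It holds for all symmetric trade-off functions under a fourth-moment condition. For pure DP, the Gaussian limit becomes an exact guarantee once the largest parameter is counted twice.

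Two finer questions are not settled here. The best coefficient of $\max_i\eps_i^2$ in \eqref{eq:main} lies between $\pi/2-1$ and $1$, and we expect the lower value to be correct. We have also not proved that the logarithm in Theorem 3 is necessary.

\appendices
\section{Proof of Lemma 1 and Two Elementary Inequalities}\label{app:lemma}
\emph{Part (a).} On $\{pq>0\}$ we have $\min\{e^{x/2}p,e^{-x/2}q\}=\sqrt{pq}\,e^{-|L-x|/2}$, and elsewhere the minimum is zero. For product distributions, the factors $\sqrt{pq}$ multiply and the log-likelihood ratios add.

\emph{Part (b).} The function $f$ is convex, continuous, and nonincreasing on $[0,\infty)$, so it is the supremum of its affine minorants of negative slope. By \eqref{eq:U}, this says
\begin{align*}
f(\alpha)=\sup_{x\in\mathbb R}\{e^{x/2}U_f(x)-e^x\alpha\},\qquad\alpha\ge0.
\end{align*}
This formula and \eqref{eq:U} give the equivalence. The second claim follows from the same formula and $2e^{x/2}\le1+e^x$.

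\emph{Part (c).} Finiteness of $\kappa_2(f)$ gives $P\ll Q$, and symmetry then gives $Q\ll P$. A trade-off function determines the law of the likelihood ratio. Hence, by symmetry, $L$ under $Q$ has the law of $-L$ under $P$. For bounded $H$,
\begin{align*}
\int H\,dm_f=\E_Q[H(L)e^{-L/2}]=\E_P[H(-L)e^{L/2}],
\end{align*}
so $m_f$ is even. The law of $L$ under $P$ is $e^{-l/2}m_f(dl)$. Therefore
\begin{align*}
\E_P\frac{H(L)+H(-L)}{2\cosh(L/2)}=\int\frac{H(l)+H(-l)}2\,m_f(dl)=\int H\,dm_f,
\end{align*}
which is the assertion. \hfill$\square$

\medskip
We will also need
\begin{align}
\tanh z\ge\frac z{1+z^2/3},\qquad z\ge0. \label{eq:tanh}
\end{align}
This holds because the coefficient of $z^{2j+1}$ in $(1+z^2/3)\sinh z-z\cosh z$ is $4j(j-1)/(3(2j+1)!)\ge0$.

To verify \eqref{eq:gamma}, let $J(z)=\Gamma(z+1)^2/\Gamma(z+1/2)^2$, so that $J(z)/z\to1$ as $z\to\infty$. Replacing $z$ by $z+1$ divides $J(z)/z$ by
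\begin{align*}
1+\frac1{4z(z+1)}\le\exp\Bigl(\frac1{4z}-\frac1{4(z+1)}\Bigr).
\end{align*}
It divides $J(z)/(z+1/4)$ by $1+1/(16(z+1/4)(z+1)^2)>1$. Iterating gives both bounds.

\section{Proof of Proposition 1}\label{app:fourier}
Let $\varphi(t)=\prod_i\cos(\eps_it)$ and $t_0=\sqrt{B/K}$. By \eqref{eq:fourier},
\begin{align}
|\E h(S-x)-\E h(\sqrt BZ-x)|\le\frac1\pi\int_0^\infty\frac{|\varphi(t)-e^{-Bt^2/2}|}{t^2}\,dt. \label{eq:diff}
\end{align}

\subsection{Low Frequencies}
Both $\cos y$ and $e^{-y^2/2}$ lie in $[1-y^2/2,\,1-y^2/2+y^4/8]$, and both have modulus at most $e^{-(\sin^2y)/2}$. Also $\sin^2y\ge y^2-y^4/3$. Replacing one factor at a time gives, for $t\le t_0$,
\begin{align*}
|\varphi(t)-e^{-Bt^2/2}|\le\sum_i\frac{\eps_i^4t^4}8\exp\Bigl(-\frac12\sum_{j\ne i}\sin^2(\eps_jt)\Bigr)\le\frac{\sqrt e\,Kt^4}8\,e^{-Bt^2/3}.
\end{align*}
So $[0,t_0]$ contributes at most $\frac{\sqrt e}8\cdot\frac{\sqrt\pi}4\,3^{3/2}K/B^{3/2}<0.475K/B^{3/2}$ to the integral in \eqref{eq:diff}.

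\subsection{High Frequencies}
First,
\begin{align*}
\int_{t_0}^\infty\frac{e^{-Bt^2/2}}{t^2}\,dt\le\frac{e^{-Bt_0^2/2}}{t_0}\le\frac{e^{-1/2}}{t_0^2\sqrt B}=\frac{e^{-1/2}K}{B^{3/2}}.
\end{align*}
Next, as in \cite{Haagerup}, the weighted arithmetic--geometric mean inequality gives
\begin{align*}
|\varphi(t)|\le\sum_i\frac{\eps_i^2}B\,|\cos(\eps_it)|^{B/\eps_i^2}.
\end{align*}
On the interval $|\eps_it-j\pi|\le\pi/2$, we have $|\cos(\eps_it)|^{B/\eps_i^2}\le e^{-B(t-j\pi/\eps_i)^2/2}$. The interval with $j=0$ is covered by the preceding Gaussian integral. Against the weight $t^{-2}$, the intervals with $j\ge1$ contribute at most
\begin{align*}
\sqrt{\frac{2\pi}B}\sum_{j\ge1}\frac{\eps_i^2}{\pi^2(j-1/2)^2}=\sqrt{\frac\pi2}\,\frac{\eps_i^2}{\sqrt B}.
\end{align*}
After averaging over $i$, the range $t>t_0$ contributes at most $(2e^{-1/2}+\sqrt{\pi/2})K/B^{3/2}<2.467K/B^{3/2}$. The right-hand side of \eqref{eq:diff} is therefore less than $0.94K/B^{3/2}$.

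\subsection{The Bhattacharyya Coefficient}
By \eqref{eq:tanh}, $\tanh y\ge y/(1+y^2/6)^2$, and integration gives $\log\cosh y\ge(y^2/2)/(1+y^2/6)$. Put $\theta=K/(24B)$. Jensen's inequality with weights $\eps_i^2/B$ yields
\begin{align*}
-\log\rho\ge\frac18\sum_i\frac{\eps_i^2}{1+\eps_i^2/24}\ge\frac B{8(1+\theta)}\triangleq b.
\end{align*}
Hence $0\le\rho-e^{-B/8}\le e^{-b}(1-e^{-\theta b})\le\theta/e$. Since $\int h=4$, we also have $\E h(\sqrt BZ-x)\le4/\sqrt{2\pi B}$. It now follows from \eqref{eq:mid} that
\begin{align*}
|U(x)-\Psi_B(x)|\le\Bigl(0.94+\frac1{6e\sqrt{2\pi}}\Bigr)\frac K{B^{3/2}}\le\frac K{B^{3/2}}.
\end{align*}
\hfill$\square$

\section{Proof of Proposition 2}\label{app:step}
\subsection{Part (a)}
The graph of $r_a$ on $[0,1]$ is the broken line through $(0,1)$, $(s,s)$, and $(1,0)$, where $1-2s=\tanh(a/2)$. The function $G_\mu$ is convex and has the fixed point $\Phi(-\mu/2)$. So $r_a\ge G_\mu$ as soon as $\Phi(-\mu/2)\le s$.

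For $\mu=\sqrt{\pi/2}\,a$ and $z=a/2$, this condition reads $D(z)\triangleq2\Phi(\sqrt{\pi/2}\,z)-1-\tanh z\ge0$. The derivative $D'(z)=e^{-\pi z^2/4}-\cosh^{-2}z$ has the sign of $z^{-2}\log\cosh z-\pi/8$. Since $z^{-2}\log\cosh z$ decreases from $1/2$ to $0$, the function $D$ first increases and then decreases. As $D(0)=D(\infty)=0$, it is nonnegative. Lemma 1(b) gives the claim.

\subsection{An Interpolation Formula}
Fix $x$, and let $v=v(b)>0$ be differentiable on $[0,a]$. Put
\begin{align*}
Y(b)=A_b\Psi_{v(b)}(x),\qquad\chi(y)=e^{-y^2/(2v)}\cosh(xy/v)\cosh(y/2).
\end{align*}
For any smooth $\Psi$, integration by parts gives
\begin{align*}
\partial_b(A_b\Psi)(x)=\frac1{2\cosh^2(b/2)}\int_{-b}^b\cosh(y/2)\,\bigl(\Psi''-\tfrac14\Psi\bigr)(x+y)\,dy.
\end{align*}
Moreover, $g_v(x+y)+g_v(x-y)=2g_v(x)e^{-y^2/(2v)}\cosh(xy/v)$. By \eqref{eq:pde}, we obtain
\begin{align}
Y'(b)=\frac{g_v(x)}{\cosh^2(b/2)}\left[-\frac{v'(b)}2\,\chi(b)-\int_0^b\chi(y)\,dy\right]. \label{eq:interp}
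\end{align}
If the bracket is nonnegative on $[0,a]$, then $A_a\Psi_{v(a)}(x)\ge\Psi_{v(0)}(x)$.

\subsection{Part (b)}
Let $V=W+a^2+a^4/(6W)$, and let $v(b)$ be the larger root of $v+b^2+b^4/(6v)=V$. Then $v$ decreases from $v(0)=V$ to $v(a)=W$, so $r\triangleq b^2/v\le1$. Implicit differentiation gives
\begin{align*}
-\frac{v'(b)}2=b\,\frac{1+r/3}{1-r^2/6}\ge b\Bigl(1+\frac r3+\frac{r^2}6\Bigr).
\end{align*}
Since $e^z\le1+z+\frac23z^2$ on $[0,\frac12]$, we have, for $0\le y\le b$,
\begin{align*}
\frac{\chi(y)}{\chi(b)}\le e^{(b^2-y^2)/(2v)}\le1+\frac{b^2-y^2}{2v}+\frac{r^2}6.
\end{align*}
The right-hand side integrates over $[0,b]$ to $b(1+r/3+r^2/6)$. So the bracket in \eqref{eq:interp} is nonnegative.

\subsection{Part (c)}
Take $v(b)=V-b^2$. The bracket in \eqref{eq:interp} becomes $b\chi(b)-\int_0^b\chi$, so it suffices to show that $\chi$ is nondecreasing on $[0,b]$. For $0\le y\le b$, put $r=y^2/v\le1$ and $\xi=x^2/v$. By \eqref{eq:tanh},
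\begin{align*}
(\log\chi)'(y)=-\frac yv+\frac xv\tanh\frac{xy}v+\frac12\tanh\frac y2\ge\frac yv\left[-1+\frac\xi{1+\xi r/3}+\frac v{4+y^2/3}\right].
\end{align*}
If $x^2\ge V$, then $\xi\ge1+r$ and hence $\xi(1-r/3)\ge1$. The middle term in the bracket is then at least one. If $V\ge4+\frac43a^2$, then $v\ge4+y^2/3$, and the last term is at least one. \hfill$\square$

\section{Proof of Proposition 3}\label{app:center}
We subtract from $h$ a nonnegative function that nearly cancels its Fourier transform beyond frequency $\pi/\eps$, where the first lattice peak can occur. This function is a limiting case of the extremal construction of Graham and Vaaler \cite{GV}. We verify the properties we need directly.

\subsection{An Auxiliary Function}
For $0<\tau<\pi$, define
\begin{align*}
\omega(\tau)=\frac{\pi-\tau}{\pi\sin\tau},\qquad w(\tau)=-\omega'(\tau)=\frac{\sin\tau+(\pi-\tau)\cos\tau}{\pi\sin^2\tau}.
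\end{align*}
Put $w(\tau)=0$ for $\tau\ge\pi$, and let $k(\tau)=\tau^{-2}-w(\tau)$.

\head{Lemma 2.} The function $w$ is nonnegative. The function $k$ is bounded and integrable, and it is nonnegative on $(0,\pi/2]$. For all real $y$,
\begin{align*}
\int_0^\infty k(\tau)\cos(\tau y)\,d\tau\ge0.
\end{align*}

\noindent\emph{Proof.} With $u=\pi-\tau$, the numerator of $w$ is $\sin u-u\cos u\ge0$. It is $O(u^3)$, so $w$ is bounded near $\pi$. Write $1/\sin\tau=1/\tau+\sum_{j\ge1}c_j\tau^{2j-1}$, where all $c_j$ are positive. Then
\begin{align*}
\omega(\tau)-\frac1\tau=-\frac1\pi+\sum_{j\ge1}c_j\tau^{2j-1}\Bigl(1-\frac\tau\pi\Bigr).
\end{align*}
The derivative of this function is $k$, and each summand increases on $[0,\pi/2]$. This proves the first two assertions.

By evenness and continuity, it remains to consider $y>0$. The function $\omega-1/\tau$ tends to $-1/\pi$ at $0$ and to $0$ at $\pi$. Integrating by parts on $(0,\pi)$ and on $(\pi,\infty)$ gives
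\begin{align}
\frac2\pi\int_0^\infty k(\tau)\cos(\tau y)\,d\tau=\frac4{\pi^2}\cos^2\frac{\pi y}2-y\bigl(1-I(y)\bigr),\qquad I(y)\triangleq\frac2\pi\int_0^\pi\omega(\tau)\sin(\tau y)\,d\tau. \label{eq:k}
\end{align}
Since $\omega-1/\tau$ is bounded, Dirichlet's integral and the Riemann--Lebesgue lemma give $I(y)\to1$ as $y\to\infty$. Also,
\begin{align*}
I(y+2)-I(y)=\frac4\pi\int_0^\pi\Bigl(1-\frac\tau\pi\Bigr)\cos((y+1)\tau)\,d\tau=\frac{8\cos^2(\pi y/2)}{\pi^2(y+1)^2}.
\end{align*}
By convexity, $\sum_{j\ge0}(y+1+2j)^{-2}\le\frac12\int_y^\infty u^{-2}du=1/(2y)$. Telescoping yields $1-I(y)\le4\cos^2(\pi y/2)/(\pi^2y)$, so \eqref{eq:k} is nonnegative. \hfill$\square$

\subsection{Proof of Proposition 3}
Put $a_i=\eps_i/\eps\le1$, so that $\sum_ia_i^2=N$, and let
\begin{align*}
\varphi(\tau)=\prod_i\cos(a_i\tau),\qquad\psi(\tau)=e^{-N\tau^2/2},\qquad\eta(\tau)=\frac1{\tau^2+\eps^2/4}.
\end{align*}
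By \eqref{eq:fourier} and Lemma 2, $h(y)\ge\frac\eps\pi\int_0^\infty(\eta-k)\cos(\tau y/\eps)\,d\tau$. We use this bound for $S$ and the exact formula for the Gaussian variable. This gives
\begin{align}
\E h(\sqrt BZ-x)-\E h(S-x)\le\frac\eps\pi\int_0^\infty|\Delta(\tau)|\,d\tau,\qquad\Delta\triangleq\eta(\psi-\varphi)+k\varphi. \label{eq:Delta}
\end{align}

\emph{The range $\tau\le\pi/2$.} The function $y^{-2}\log\cos y$ decreases from $-1/2$ on $(0,\pi/2)$. Hence $\cos^N\tau\le\varphi\le\psi$. Since $k\ge0$, $w\ge0$, and $\eta\le\tau^{-2}$ here,
\begin{align*}
0\le\Delta\le\frac\psi{\tau^2}-w\varphi\le\frac\psi{\tau^2}-w\cos^N\tau.
\end{align*}

\emph{The range $\tau>\pi/2$.} Writing $\Delta=\eta\psi-w\varphi+(\tau^{-2}-\eta)\varphi$ gives
\begin{align*}
|\Delta|\le\frac\psi{\tau^2}+w|\varphi|+\frac{\eps^2}{4\tau^4}.
\end{align*}
The last term integrates to $2\eps^2/(3\pi^3)$. The middle term vanishes for $\tau\ge\pi$, so let $\tau<\pi$. If $a_i\tau\le\pi/2$, then $|\cos(a_i\tau)|\le e^{-a_i^2\tau^2/2}$. Otherwise $|\cos(a_i\tau)|\le|\cos\tau|\le|\cos\tau|^{a_i^2}$. Therefore $|\varphi|\le\max\{\psi,|\cos\tau|^N\}\le\psi+|\cos\tau|^N$. Moreover,
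\begin{align*}
\int_{\pi/2}^\pi w\psi\,d\tau\le e^{-N\pi^2/8}\Bigl(\frac12-\frac1\pi\Bigr)\le e^{-N}.
\end{align*}

\emph{Combining the ranges.} Reflect $(\pi/2,\pi)$ onto $(0,\pi/2)$ and use $w(\tau)-w(\pi-\tau)=\cos\tau/\sin^2\tau$. This gives
\begin{align*}
\int_0^\infty|\Delta|\,d\tau\le e^{-N}+\frac{2\eps^2}{3\pi^3}+\lim_{u\downarrow0}\left[\int_u^\infty\frac\psi{\tau^2}\,d\tau-\int_u^{\pi/2}\frac{\cos^{N+1}\tau}{\sin^2\tau}\,d\tau\right].
\end{align*}
Integrate both terms in the bracket by parts. The difference of the boundary terms, $\psi(u)/u-\cos^Nu/\sin u$, tends to zero. The limit is therefore
\begin{align*}
N\int_0^{\pi/2}\cos^{N-1}\tau\,d\tau-N\int_0^\infty\psi\,d\tau
=\sqrt\pi\,\frac{\Gamma(N/2+1)}{\Gamma(N/2+1/2)}-\sqrt{\frac{\pi N}2}
\le\sqrt{\frac{\pi N}2}\bigl(e^{1/(4N)}-1\bigr),
\end{align*}
where the last step is \eqref{eq:gamma}. Substituting into \eqref{eq:Delta} proves the proposition. \hfill$\square$

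\end{document}
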